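\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\Snd}{\mathcal{S}_{n,d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Large deviations for low degree approximation]{Large deviations for the low degree approximation of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diatta and Lerario showed that the zero set on $S^n$ of a Kostlan polynomial of degree $d$ is isotopic to a zero set of degree $L\geq b\sqrt{d\log d}$, outside an event of probability $\exp(-cL^2/d)$. We lower this bound to $\exp(-cL^3/d)$, and we prove that this is the exact order for isotopies of size $\exp(-cL^2/d)$. At degree $O(\sqrt{d\log d})$ the probability of failure thus drops from a power of $d$ to $\exp(-c\sqrt d\log^{3/2}d)$. For isotopies of polynomially small size we also obtain the bound $\exp(-c(L^2/d)^{n+1}/\log^{2n}d)$. It follows that the topological types which cannot be realized in degree $\alpha d$ have total probability $\exp(-d^{n+1+o(1)})$, where the previous bound was $\exp(-cd)$.
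\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in random algebraic geometry is that a random real equation is much simpler than its degree allows. The standard example is the \emph{Kostlan polynomial} of degree $d$,
\[
p(x)=\sum_{|\alpha|=d}\xi_\alpha\left(\frac{d!}{\alpha_0!\cdots\alpha_n!}\right)^{1/2}x_0^{\alpha_0}\cdots x_n^{\alpha_n},\qquad x\in S^n,
\]
whose coefficients $\xi_\alpha$ are independent standard gaussians. For $n=1$ it has on average $\sqrt d$ projective zeros \cite{EK}. In general the expected Betti numbers of its zero set $Z(p)\subset S^n$ have order $d^{n/2}$ \cite{GW2,GW3}, and nearly maximal curves are exponentially rare \cite{GW1}.

Diatta and Lerario \cite{DL} proved that the whole pair $(S^n,Z(p))$ can usually be realized in degree $O(\sqrt{d\log d})$. This paper is about the probability that such a realization does not exist. Call a function on $S^n$ \emph{regular} if zero is a regular value; $p$ is almost surely regular. For $0<\varepsilon\leq\infty$, let $\deg_\varepsilon(p)$ be the least degree of a regular polynomial $q$ on $S^n$, not necessarily homogeneous, for which there is a diffeomorphism $\varphi$ of $S^n$ with
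\[
\varphi(Z(p))=Z(q)\qquad\text{and}\qquad \operatorname{dist}(\varphi(x),x)\leq\varepsilon\quad\text{for all }x\in S^n.
\]
Thus $\deg_\infty(p)\leq\deg_\varepsilon(p)$, and $\deg_\infty(p)$ depends only on the diffeomorphism type of the pair. It is a version of the isotopy degree of \cite{LS}. We consider integers $d\geq2$ and $L$ in the range
\begin{equation}\label{eq:range}
b\sqrt{d\log d}\leq L<d,
\end{equation}
where $b$ is a large constant. In this range the estimates of \cite{DL} give
\begin{equation}\label{eq:DL}
\PP\{\deg_\infty(p)>L\}\leq e^{-cL^2/d}.
\end{equation}
This is a negative power of $d$ at the lower end of the range, and $e^{-cd}$ at the upper end. The theorem was extended to singular loci by Breiding, Keneshlou and Lerario \cite{BKL}, and Ancona \cite{An1,An2} proved versions of it on real algebraic varieties. These extensions do not improve the order of \eqref{eq:DL}.

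In \cite{DL} the polynomial $q$ is obtained by discarding the spherical harmonics of $p$ of degree larger than $L$, which have size $e^{-\Theta(L^2/d)}$. Our first theorem finds the true probability of failure for approximations of this accuracy.

\begin{thmA}[Sharp low degree approximation]
There are $b,c_1,c_2,c_3>0$, depending only on $n$, such that in the range \eqref{eq:range} and for $\varepsilon=e^{-c_1L^2/d}$,
\[
e^{-c_2L^3/d}\leq\PP\{\deg_\varepsilon(p)>L\}\leq e^{-c_3L^3/d}.
\]
In particular $\PP\{\deg_\infty(p)>L\}\leq e^{-c_3L^3/d}$.
\end{thmA}

If the zero set is allowed to move by a polynomially small amount, the dimension enters the exponent.

\begin{thmB}[Superexponential approximation]
For every $a>0$ there are $b,c>0$, depending only on $n$ and $a$, such that in the range \eqref{eq:range}
\[
\PP\{\deg_{d^{-a}}(p)>L\}\leq\exp\left(-c\,\frac{(L^2/d)^{n+1}}{(\log d)^{2n}}\right).
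\]
\end{thmB}

The diffeomorphisms that we construct are isotopic to the identity. In Theorem A the polynomial $q$ can be taken homogeneous and the isotopy commutes with the antipodal map, so that the upper bound also holds in $\R\mathrm P^n$.

Let us describe the proofs. The earlier arguments need $p$ to be far from the discriminant. A single point where $p$ and $\nabla p$ are both of size $e^{-L^2/d}$ violates this condition, and this is the origin of the exponent in \eqref{eq:DL}. We allow such almost singular points, and proceed in three steps. First we show that the set $D_\tau$, where $p$ and $\nabla p$ have size at most $e^{-\tau}$, is controlled by few points: with probability $1-e^{-cB}$, a polynomial of moderate degree that vanishes at $O(B/\tau)$ suitable points is small on all of $D_\tau$ (Proposition \ref{prop:norming}). Next we show that rational functions which imitate $p$ on the sets $D_\tau$, for dyadic $\tau$, can be added to the truncation of $p$ so as to restore the isotopy type (Proposition \ref{prop:glue}). Finally we lower the degrees of these rational functions. For Theorem A this is done by rational interpolation (Proposition \ref{prop:interp}). For Theorem B we repeatedly pass a hypersurface through the controlling points and apply a quadratic Cremona transformation, close to the identity, which halves degrees along that hypersurface (Proposition \ref{prop:halve}).

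Several ingredients have a history. Harmonic truncation is the method of \cite{DL}. The principle that a random function has few almost singular points is due to Nazarov and Sodin \cite{NS}; see also \cite{NZ}. Our gluing is a variant of Shepard's inverse distance weighting \cite{She}, and interpolation with prescribed poles is classical \cite{Wa}. Changing coordinates to realize a singularity in low degree is familiar in singularity theory, see for instance \cite{Shu}. The lower bounds use the barrier method of \cite{NS,GW2}.

\subsection{Consequences}
At the two ends of the range \eqref{eq:range} we obtain the following statements.

(Theorem \ref{thm:low} below) For $a\geq2$, $b$ large and $L=\lceil b\sqrt{d\log d}\rceil$, the probability that $Z(p)$ cannot be moved by at most $d^{-a}$ onto a zero set of degree $L$ is $\exp(-\Theta(\sqrt d\log^{3/2}d))$.

(Theorem \ref{thm:high} below) For $0<\alpha<1$, the probability that $(S^n,Z(p))$ is not diffeomorphic to a pair of degree at most $\alpha d$ is $\exp(-d^{n+1+o(1)})$. Here there is no constraint on the diffeomorphism.

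\begin{remark}
We prove that $\PP\{\deg_\infty(p)>L\}\geq\exp(-CL^{n+2}/d)$ throughout \eqref{eq:range}, and it is natural to ask whether this is always the right order. Our results give a positive answer for $n=1$, and for every $n$ up to a power of $\log d$ when $L$ is comparable to $d$. We do not settle this question for unconstrained diffeomorphisms in the other cases, and we do not treat degrees below \eqref{eq:range}.
\end{remark}

\section{Polynomials and norms}\label{sec:poly}

From now on \eqref{eq:range} is in force, and
\[
\ell=\frac{L^2}{d},\qquad \tau_0=10^{-4}\ell,\qquad k_\tau=\min\{d,\sqrt{d\tau}\}.
\]
Note that $k_{\tau_0}=L/100$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n$, and on $a$ in Section \ref{sec:cremona}. The constant $b$ is always chosen last. Taking it large makes $d$ large and ensures any given inequality of the form $d^C\leq e^{c\tau_0}$; we use this without comment.

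Let $\cR_k$ be the space of restrictions to $S^n$ of polynomials of degree at most $k$, and let $\Snd$ be the space of restrictions of forms of degree $d$. The latter consists of the elements of $\cR_d$ with the parity of $d$. It carries the Bombieri--Weyl norm $\|\cdot\|_\BW$, for which $p$ is a standard gaussian vector. We write $\|g\|$ for the supremum norm on $S^n$, and
\[
|g|_1=\left(g^2+|\nabla g|^2\right)^{1/2}
\]
for the \emph{pointwise} norm of the $1$-jet, with $\nabla$ the spherical gradient. We have $|gh|_1\leq2|g|_1|h|_1$.

Three classical inequalities will be used. If $g\in\cR_d$, its $i$-th derivative along a unit speed geodesic is at most $d^i\|g\|$ (Bernstein), and $\|g\|\leq d^C\|g\|_{L^2}$ (Nikolskii). If a polynomial $G$ of degree $k$ is bounded by $1$ on a cube of half-side $s$, then $|\partial^\alpha G|\leq(k^2/s)^{|\alpha|}$ on that cube (Markov).

Let $\pi_k$ be the projection onto the spherical harmonics of degree at most $k$.

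\begin{prop}\label{prop:norms}
For $g\in\Snd$ and $k\geq0$ we have $\|g\|\leq\|g\|_\BW$ and
\[
|g-\pi_kg|_1\leq d^Ce^{-k^2/4d}\|g\|_\BW.
\]
If moreover $g\in\cR_k$, then $\|g\|_\BW\leq d^Ce^{k^2/2d}\|g\|$.
\end{prop}

\begin{proof}
The first inequality follows from Cauchy--Schwarz and the multinomial theorem. Harmonics of different degrees are orthogonal for both the $L^2$ and the Bombieri--Weyl products. On harmonics of degree $j$ in $\Snd$ we have $\|\cdot\|_{L^2}=w_j\|\cdot\|_\BW$, where
\[
w_j^2=\operatorname{vol}(S^n)\,\Gamma\Big(\frac{n+1}2\Big)\frac{\Gamma\big(\frac{d+j}2+1\big)}{\Gamma\big(\frac{d+j+n+1}2\big)}\,2^{-d}\binom{d}{\frac{d-j}2};
\]
see \cite[Example 1]{FLL} and \cite[Section 2]{DL}. The usual entropy bounds place $2^{-d}\binom{d}{(d-j)/2}$ between $(d+1)^{-1}e^{-j^2/d}$ and $e^{-j^2/2d}$. Therefore
\begin{equation}\label{eq:weights}
d^{-C}e^{-j^2/2d}\leq w_j\leq Ce^{-j^2/4d}.
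\end{equation}
The other two claims follow from this and the inequalities of Bernstein and Nikolskii.
\end{proof}

\section{Gaussian measures and almost singular points}

We set
\[
f=\frac p{\|p\|},\qquad J=|f|_1,\qquad D_\tau=\{x\in S^n: J(x)\leq e^{-\tau}\}.
\]
The next proposition is the only probabilistic input in the upper bounds. A maximum over the empty set is understood to be zero.

\begin{prop}\label{prop:norming}
Let $\gamma=1/(28(n+1))$ and $\tau_0\leq B\leq L^n\tau_0$. With probability at least $1-e^{-cB}$ the following hold.
\begin{enumerate}
\item[(a)] $\|f\|_\BW\leq e^{2\tau_0}$.
\item[(b)] For every $\tau=2^i\tau_0\leq8B$, $i\geq0$, there is a set $X_\tau\subset D_\tau$ of at most $4B/\tau$ points such that
\begin{equation}\label{eq:norming}
\max_{D_\tau}|g|\leq d^C\max_{X_\tau}|g|+e^{-\gamma\tau}\|g\|\qquad\text{for all }g\in\cR_{\gamma k_\tau}.
\end{equation}
\end{enumerate}
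\end{prop}

\begin{proof}
Since $\dim\Snd\leq(d+1)^n$, the event $\|p\|_\BW>d^{n+2}$ has probability at most $e^{-d^{n+1}}\leq e^{-B}$. Expand $p$ in a Bombieri--Weyl orthonormal basis of harmonics. If $\|p\|<e^{-\tau_0}$, then by \eqref{eq:weights} all the coefficients of degree at most $L/100$ are smaller than $e^{-\tau_0/4}$. There are at least $cL^n$ of them, so this has probability at most $e^{-cL^n\tau_0}$. We discard these two events, and (a) follows.

Fix $\tau$, and put $k=\lfloor\gamma k_\tau\rfloor$ and $t=e^{-2\gamma\tau}$. Choose an $e^{-\tau}$-dense set $\mathcal N\subset S^n$ with at most $Ce^{n\tau}$ points. Call a sequence $x_1,\ldots,x_\mu$ in $\mathcal N$ \emph{free} if for each $j$ there is $g\in\cR_k$ with
\[
\|g\|\leq1,\qquad g(\pm x_1)=\cdots=g(\pm x_{j-1})=0,\qquad |g(x_j)|\geq t.
\]
This notion does not involve $p$.

Consider a free sequence and an index $j$. At the cost of replacing $t$ by $t/2$, we may assume that $g$ is even or odd. Any $1$-jet of norm one at $x_j$ is the jet of $g^2h$, where $h$ is a form of degree $1$ or $2$ with the parity of $d$, and $\|h\|\leq Cdt^{-3}$. The function $g^2h$ lies in the subspace $E_j\subset\Snd$ of functions whose $1$-jets vanish at $x_1,\ldots,x_{j-1}$. By Proposition \ref{prop:norms},
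\[
\|g^2h\|_\BW\leq d^Ce^{8\gamma^2\tau}t^{-3}\leq d^Ce^{7\gamma\tau}.
\]
So the jets at $x_j$ of the unit ball of $E_j$ cover a ball of radius $d^{-C}e^{-7\gamma\tau}$ in $\R^{n+1}$. The component of $p$ in $E_j$ is independent of the orthogonal component, and the latter determines the jets at $x_1,\ldots,x_{j-1}$. Conditionally on these jets, the jet of $p$ at $x_j$ therefore has density at most $(d^Ce^{7\gamma\tau})^{n+1}$.

Let $\mathcal N_\tau$ be the set of points of $\mathcal N$ within distance $e^{-\tau}$ of $D_\tau$. Since $\|p\|\leq d^{n+2}$, Bernstein's inequality gives $|p|_1\leq d^Ce^{-\tau}$ on $\mathcal N_\tau$. By a union bound, the probability that $\mathcal N_\tau$ contains a free sequence of length $\mu$ is at most
\[
\left(d^Ce^{n\tau}e^{(7\gamma-1)(n+1)\tau}\right)^\mu\leq e^{-\mu\tau/2}.
\]
For $\mu=\lceil2B/\tau\rceil$ this is at most $e^{-B}$. We discard this event for each of the at most $C\log d$ values of $\tau$.

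Take a maximal free sequence in $\mathcal N_\tau$, and let $E\subset\cR_k$ be the subspace of functions vanishing at its points and at their antipodes. The codimension of $E$ is at most $4B/\tau$. By maximality, every $g'\in E$ satisfies $|g'|\leq t\|g'\|$ on $\mathcal N_\tau$, and hence $|g'|\leq2t\|g'\|$ on $D_\tau$.

Let $E^\perp$ be the $L^2$-orthogonal complement of $E$ in $\cR_k$. Choose a basis of the space $E^\perp|_{D_\tau}$, and as many points of $D_\tau$, so that the determinant of the evaluation matrix has maximal absolute value. Let $X_\tau$ be the set of these points. By Cramer's rule, $\max_{D_\tau}|g''|\leq\#X_\tau\max_{X_\tau}|g''|$ for $g''\in E^\perp$. Any $g\in\cR_k$ splits as $g'+g''$ with $\|g'\|\leq d^C\|g\|$, and
\[
\max_{D_\tau}|g|\leq\#X_\tau\max_{X_\tau}|g|+(\#X_\tau+1)\,2t\,d^C\|g\|.
\]
Since $\#X_\tau\leq\dim\cR_k\leq d^C$, this proves \eqref{eq:norming}.
\end{proof}

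In Sections \ref{sec:stability} and \ref{sec:approx} we work on the event of Proposition \ref{prop:norming}, for a value of $B$ to be specified. The largest $\tau$ in (b) exceeds $4B$. For this value $X_\tau$ is empty, and \eqref{eq:norming} with $g=1$ shows that $D_\tau$ is empty. We call \emph{levels} the numbers $\tau=2^i\tau_0$, $i\geq 0$, with $D_\tau\neq\emptyset$. There are at most $C\log d$ levels, and summing over them gives
\begin{equation}\label{eq:total}
\sum_\tau\#X_\tau\leq 8B/\tau_0.
\end{equation}

\section{Stability}\label{sec:stability}

In place of a $C^1$-ball around $f$ we use a neighborhood whose width varies from point to point.

\begin{prop}\label{prop:stab}
Let $h$ be a smooth function on $S^n$ with $|h|_1\leq\kappa J$, where $\kappa\leq1/2$. Then $f+h$ is regular, and there is an isotopy of $S^n$ which carries $Z(f)$ to $Z(f+h)$ and moves every point by at most $2\kappa$.
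\end{prop}

\begin{proof}
For $0\leq t\leq1$ the function $f_t=f+th$ satisfies $|f_t|_1\geq J/2>0$. The vector field $-h\nabla f_t/|f_t|_1^2$ is smooth and has length at most $2\kappa$. Along its trajectories the derivative of $f_t$ equals $hf_t^2/|f_t|_1^2$. Hence on each trajectory $f_t$ vanishes either always or never.
\end{proof}

For $\tau\geq\tau_0$ define
\[
U_\tau=\pi_{12\sqrt{d\tau}}f,\qquad W_\tau=\left(1+e^{2\tau}|U_\tau|_1^2\right)^{15}.
\]
Both functions lie in $\cR_{360k_\tau}$. The first has the parity of $d$ and the second is even. Proposition \ref{prop:norms}, Proposition \ref{prop:norming}(a) and Bernstein's inequality give
\begin{equation}\label{eq:UW}
|U_\tau-f|_1\leq e^{-30\tau},\qquad 1\leq W_\tau\leq d^Ce^{30\tau},\qquad|\nabla W_\tau|\leq d^Ce^\tau W_\tau.
\end{equation}
The quotient $U_\tau/W_\tau$ imitates $f$ on $D_\tau$ and is negligible outside $D_{\tau/2}$. Its degree is too large, and the following definition says how much we may alter it.

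Let $\Omega\subset S^n$ be open. A \emph{$\tau$-patch} on $\Omega$ is a quotient $U^*/W^*$ of smooth functions for which there is a smooth $V\geq0$ such that, on $\Omega$,
\begin{equation}\label{eq:patch}
\begin{gathered}
|U^*-U_\tau|_1+|W^*-W_\tau-V|_1\leq e^{-25\tau}(1+V),\\
|\nabla V|\leq e^\tau(1+V),\qquad V\leq1\ \text{ on }D_\tau\cap\Omega.
\end{gathered}
\end{equation}
These conditions imply $\frac12(W_\tau+V)\leq W^*\leq2(W_\tau+V)$, so $W^*$ is positive. A \emph{base} on $\Omega$ is a function $u_*f+E_*$, with $u_*$ and $E_*$ smooth and
\[
u_*\geq\tfrac12,\qquad|\nabla u_*|\leq1,\qquad|E_*|_1\leq e^{-11\tau_0}.
\]
For example, $U_{\tau_0}$ is a base on $S^n$, of degree at most $0.12L$.

\begin{prop}\label{prop:glue}
Let $R_*$ be a base on $\Omega$, and for every level $\tau$ let $R_\tau$ be a $\tau$-patch on $\Omega$. Then there are smooth functions $u>0$ and $h$ on $\Omega$ with
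\[
R_*+\sum_\tau e^{11\tau}R_\tau=u\,(f+h),\qquad|h|_1\leq e^{-5\tau_0}J.
\]
\end{prop}

\begin{proof}
Write $R_\tau=U^*/W^*$ and put $u_\tau=e^{11\tau}/W^*$. We have $W_\tau\leq5^{15}$ on $D_\tau$, and $W_\tau\geq(e^\tau/4)^{15}$ outside $D_{\tau/2}$. Together with \eqref{eq:UW} and \eqref{eq:patch} this gives
\[
u_\tau\geq e^{10\tau}\ \text{ on }D_\tau,\qquad u_\tau\leq e^{-3\tau}\ \text{ outside }D_{\tau/2},\qquad|\nabla u_\tau|\leq e^{2\tau}u_\tau,
\]
and also
\[
|u_\tau(U^*-f)|_1\leq Ce^{2\tau}u_\tau\,e^{-25\tau}(1+V)\leq e^{-11\tau}.
\]
The sum in the statement is therefore $uf+E$, where $u=u_*+\sum u_\tau\geq1/2$ and $|E|_1\leq3e^{-11\tau_0}$.

On $D_{\tau/2}$ we have $e^{2\tau}\leq J^{-4}$, while outside this set $|\nabla u_\tau|\leq e^{-\tau}$. Hence $|\nabla u|\leq(4+J^{-4})u$, and $h=E/u$ satisfies
\[
|h|_1\leq6e^{-11\tau_0}\,\frac{5+J^{-4}}u.
\]
At a point where $J>e^{-\tau_0}$, the right side is at most $Ce^{-6\tau_0}J$. At any other point there is a level $\tau$ with $e^{-2\tau}<J\leq e^{-\tau}$. There $u\geq e^{10\tau}\geq J^{-5}$, and the right side is at most $Ce^{-11\tau_0}J$.
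\end{proof}

\section{Low degree approximation}\label{sec:approx}

It remains to construct patches of low degree. We do this in two ways.

\subsection{Rational interpolation}
We write $\mathsf T_j$ for the Chebyshev polynomial of degree $j$.

\begin{prop}\label{prop:interp}
For every level $\tau$ there is a $\tau$-patch on $S^n$ which is a quotient of two polynomials of degree at most $C\#X_\tau$. The numerator has the parity of $d$, and the denominator is even and positive on $S^n$.
\end{prop}

\begin{proof}
Put $k=\lfloor\gamma k_\tau\rfloor$ and $w=e^{\tau/k}-1\geq1/d$.

\emph{Step 1: a function of one coordinate that is small on $D_\tau$.} Fix $i\in\{0,\ldots,n\}$ and list, with multiplicity, the $i$-th coordinates of the points of $X_\tau$. In each interval $[mw,(m+1)w)$, $m\in\mathbb Z$, keep $\lceil\tau\rceil$ entries of the list, or all of them if there are fewer. Add the negatives of the entries kept. We obtain a symmetric multiset $\Xi\subset[-1,1]$ with at most $2\#X_\tau$ elements, of which at most $C\tau$ lie in any interval of length $w$. Let
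\[
\beta_i(z)=\prod_{s\in\Xi}\frac{(z-s)^2}{(z-s)^2+w^2}.
\]
Then $|\beta_i|\leq1$ for $|\operatorname{Im}z|\leq w/2$, so $|\beta_i'|\leq2d$ on $\R$. For $x\in X_\tau$ we have $\beta_i(x_i)\leq2^{-\tau}$, because either one factor vanishes or $\lceil\tau\rceil$ factors are at most $1/2$.

The strip contains the Bernstein ellipse of parameter $1+w/2$. By Bernstein's approximation theorem \cite[Theorem 8.2]{Tr}, some polynomial of degree $k$ differs from $\beta_i$ on $[-1,1]$ by at most $4w^{-1}(1+w/2)^{-k}\leq4de^{-\tau/2}$. Applying \eqref{eq:norming} to this polynomial, we find
\begin{equation}\label{eq:beta}
\beta_i(x_i)\leq e^{-\gamma\tau/2}\qquad\text{for }x\in D_\tau.
\end{equation}

\emph{Step 2: interpolation in one variable.} Let $H,K\geq1$ be integers, to be chosen depending only on $n$. Write $\beta_i^K=N/Q_i$ with $N=\prod_{s\in\Xi}(z-s)^{2K}$. Let $t(z)=\mathsf T_j(z/2)$ with $j\leq Ck$. Define $\tilde t$ as the remainder of $tQ_i$ modulo $N$, divided by $Q_i$. Since $N$ and $Q_i$ are even, $\tilde t$ has the parity of $t$. For $x\in[-1,1]$, Hermite's formula reads
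\[
t(x)-\tilde t(x)=\beta_i(x)^K\,\frac1{2\pi\mathrm i}\oint\frac{t(z)\,dz}{\beta_i(z)^K(z-x)}.
\]
We integrate over the curve at distance $Hw$ from $[-1,1]$. On this curve
\[
|t(z)|\leq(1+CHw)^j\leq e^{CH\tau},\qquad\log\frac1{|\beta_i(z)|}\leq\sum_{s\in\Xi}\frac{w^2}{|z-s|^2}\leq\frac{C\tau}H.
\]
Put $v_i=(1+e^{\gamma\tau/2}\beta_i(x_i))^K$, and note that $\beta_i^{K-1}\leq e^{-(K-1)\gamma\tau/2}v_i$. Regarding $t$ and $\tilde t$ as functions of $x_i$ on the sphere, we obtain
\[
|t-\tilde t|_1\leq Kd^C\exp\Big(CH\tau+\frac{CK\tau}H-\frac{(K-1)\gamma\tau}2\Big)v_i\leq e^{-60\tau}v_i,
\]
if we first choose $H$ with $C/H\leq\gamma/4$ and then take $K$ large.

\emph{Step 3: the patch.} Let $G$ be $U_\tau$ or $W_\tau$, written as a form of degree $m\leq Ck$. The polynomial
\[
G(x)\Big(1-\frac{|x|^2-1}{4(n+1)}\Big)^{2(n+1)m}
\]
agrees with $G$ on $S^n$. On $[-2,2]^{n+1}$ it is bounded by $\|G\|\,|x|^me^{-m(|x|^2-1)/2}\leq\|G\|$. Expand it in the products $\prod_i\mathsf T_{\alpha_i}(x_i/2)$. The absolute values of the coefficients add up to at most $d^C\|G\|\leq d^Ce^{30\tau}$. Replace every factor $t$ by $\tilde t$, and call the result $\tilde G$. Since $|t|_1\leq d^C$ and $v_i\geq1$, we have
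\[
|\tilde G-G|_1\leq d^Ce^{-30\tau}\prod_iv_i.
\]
Set $V=2^{-(n+1)K}\prod_iv_i$. Then $V\leq1$ on $D_\tau$ by \eqref{eq:beta}, and $|\nabla V|\leq Cde^{\gamma\tau/2}V$. So $\tilde U_\tau/(\tilde W_\tau+V)$ is a $\tau$-patch. Multiplying its numerator and denominator by $\prod_iQ_i(x_i)$ gives polynomials with the required degrees and parities.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem A]
Take $B=\delta L\tau_0$, with $\delta>0$ small. Apply Proposition \ref{prop:glue} to the base $U_{\tau_0}$ and the patches of Proposition \ref{prop:interp}, and clear the denominators. We obtain a polynomial $q$ which is a positive multiple of $f+h$. By \eqref{eq:total},
\[
\deg q\leq0.12L+CB/\tau_0\leq L
\]
when $\delta$ is small. By Proposition \ref{prop:stab}, $\deg_\varepsilon(p)\leq L$ for $\varepsilon=e^{-\tau_0}$. This holds with probability at least $1-e^{-cB}$, which proves the bound with $c_1=10^{-4}$. The functions $q$ and $h$ have the parity of $d$, so $q$ is the restriction of a form and the isotopy commutes with the antipodal map.
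\end{proof}

\subsection{Cremona transformations}\label{sec:cremona}
Let $n\geq2$. For $x\in\R^n$ we write $x'=(x_1,\ldots,x_{n-1})$ and $\ang x=(1+|x|^2)^{1/2}$. For a polynomial $G$, let $\|G\|_c$ be the sum of the absolute values of its coefficients. Consider the polynomial automorphism
\[
\Theta(x)=(x_1,\ x_2+x_1^2,\ \ldots,\ x_n+x_{n-1}^2).
\]
It halves degrees modulo any polynomial that is monic in $x_n$, in the following sense.

\begin{prop}\label{prop:halve}
Let $\Pi=x_n^\rho+\sum_{i=1}^\rho\Pi_i(x')x_n^{\rho-i}$ be nonnegative on $\R^n$, where $\rho\geq1$, $\deg\Pi_i\leq i$ and $\|\Pi_i\|_c\leq\Gamma^i$ for some $\Gamma\geq2$. Let $U,W$ be polynomials of degree at most $M$ with $\|U\|_c,\|W\|_c\leq e^\Lambda$. Let $0<\theta<1/4$, and put $Y=\theta^{-1}e^\Lambda\Gamma^{C_0(M+\rho)}$ for a suitable constant $C_0(n)$. Then there are an even $m\leq M/2+C\rho$ and polynomials $U',W',A_1,A_2$ with
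\[
U'\circ\Theta=U+\Pi A_1,\qquad W'\circ\Theta=W+\Pi A_2+Y\Pi\ang\Theta^m,
\]
such that:
\begin{enumerate}
\item[(i)] $U'$ and $W'$ have degree at most $M/2+C\rho$ and norm at most $Y\Gamma^{C(M+\rho)}$;
\item[(ii)] $A_1$ and $A_2$ have degree at most $2m$ and norm at most $\theta Y$;
\item[(iii)] if $\kappa\geq2\theta$ and $|U|\leq\kappa W$ at a point $x\in\R^n$, then $|U'|\leq\kappa W'$ at $\Theta(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be $U$ or $W$. In $\R[x,y]$ we rewrite the monomials of $G$, for as long as possible, by the rules
\[
x_i^2\ \mapsto\ y_{i+1}-x_{i+1}\quad(i<n),\qquad\qquad x_n^\rho\ \mapsto\ x_n^\rho-\Pi(x).
\]
After the substitution $y=\Theta(x)$, each rule changes the polynomial by a multiple of $\Pi$. The process stops, because each rule lowers the pair (degree in $x$, degree in $x_n$) in the lexicographic order.

If the $x_i$ have degree $1$ and the $y_i$ have degree $2$, no rule raises the degree. So the result has degree at most $M/2$ in $y$, and since no rule applies to it, degree at most $\rho+n$ in $x$. Moreover no rule raises the weighted coefficient norm in which $x_1,\ldots,x_{n-1}$ have weight $4\Gamma$, the variable $x_n$ has weight $8\Gamma^2$, and the $y_i$ have weight $1$. Indeed $1+8\Gamma^2\leq(4\Gamma)^2$ and $\sum_{i\geq1}(4\Gamma^2)^i(8\Gamma^2)^{\rho-i}\leq(8\Gamma^2)^\rho$. Hence the result has norm at most $(8\Gamma^2)^Me^\Lambda$.

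Now substitute $x=\Theta^{-1}(y)$, a fixed polynomial map. For some even $m$ between $M/2$ and $M/2+C\rho$, we obtain a polynomial $\tilde G(y)$ with
\[
\deg\tilde G\leq m,\qquad\|\tilde G\|_c\leq\Gamma^{C(M+\rho)}e^\Lambda,\qquad\tilde G\circ\Theta-G=\Pi A.
\]
Here $\deg(\Pi A)\leq2m$. To estimate $A$, give $x_n$ weight $3\Gamma$ and the other variables weight $1$. The weighted norm of $\Pi-x_n^\rho$ is then at most half that of $x_n^\rho$, so multiplication by $\Pi$ does not decrease the weighted norm. Therefore
\[
\|A\|_c\leq(3\Gamma)^{2m}\|\Pi A\|_c\leq\Gamma^{C(M+\rho)}e^\Lambda.
\]
Set $U'=\tilde U$ and $W'=\tilde W+Y(\Pi\circ\Theta^{-1})\ang y^m$. Properties (i) and (ii) hold if $C_0$ is large.

For (iii), let $y=\Theta(x)$ and $v=Y\Pi(x)\ang y^m$. If $\Pi(x)\geq1$, then $|\tilde U(y)|$ and $|\tilde W(y)|$ are at most $\theta v$, so $|U'(y)|\leq2\theta W'(y)$. If $\Pi(x)<1$, then $|x_n|\leq3\Gamma\ang{x'}$, since otherwise $\Pi(x)\geq|x_n|^\rho/2>1$. Using $|x'|^2=\sum_{i<n}(y_{i+1}-x_{i+1})$ we get
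\[
\ang x^2\leq C\Gamma^2(\ang y+\ang x),\qquad\text{and thus}\qquad\ang x^2\leq C\Gamma^4\ang y.
\]
As $\deg A_i\leq2m$, this gives $|\Pi(x)A_i(x)|\leq\theta v$ when $C_0$ is large. Then $|U'(y)|\leq\kappa W(x)+\theta v$ and $W'(y)\geq W(x)+v/2$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\ell^n\leq L$, as is always the case for $n=1$, the claim follows from the upper bound in Theorem A. So we assume $n\geq2$ and $\ell\geq L^{1/n}\geq d^{1/2n}$.

Let $\delta>0$ be a small number, to be fixed in Step 2. The constants $C$ do not depend on $\delta$, but $b$ does. Put
\begin{gather*}
r=\Big\lfloor\frac{\delta^2\tau_0}{\log^2d}\Big\rfloor,\qquad K=\Big\lceil\frac{L\log d}{\delta\tau_0}\Big\rceil,\qquad T=\Big\lceil\log_2\frac{d\log d}{\delta L}\Big\rceil,\\
\rho=2Kr,\qquad\eta=d^{-a-20},\qquad B=\frac{\tau_0r^n}{8\,n!}.
\end{gather*}
Then $\tau_0\leq B\leq L^n\tau_0$, $K\geq\log d$, $2^T\leq d$, and for all $\tau\geq\tau_0$
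\begin{equation}\label{eq:par}
r2^T\leq\gamma k_\tau,\qquad\rho\leq\frac{4\delta L}{\log d},\qquad(\tau+k_\tau)\log d+\rho\log^2d\leq4\delta K\tau.
\end{equation}
It suffices to prove that $\deg_{d^{-a}}(p)\leq L$ on the event of Proposition \ref{prop:norming}. By \eqref{eq:total}, the set $X=\bigcup_\tau X_\tau$ has fewer than $\binom{r+n}n$ points.

Changing the sign of $f$ if necessary, we find a point where $f=1$. Let $\xi\in\R^n$ be the stereographic coordinate that sends this point to infinity. If $G$ is a polynomial of degree $k$, then $\ang\xi^{-2k}G(\xi)\in\cR_k$. Conversely, if $g\in\cR_k$, then $\ang\xi^{2k}g$ is a polynomial in $\xi$ of degree at most $2k$. By Bernstein's inequality,
\begin{equation}\label{eq:cap}
f\geq1/2\qquad\text{where }|\xi|\geq4d.
\end{equation}
Let $\Omega=\{|\xi|<d^2\}$. This set contains every $D_\tau$, and on it spherical and euclidean gradients have the same length up to a factor $d^4$.

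\emph{Step 1: the changes of coordinates.} For $o=(o_0,\ldots,o_{n-1})\in[-1,1]^n$ consider the projective transformation
\[
S_o(x)=\frac{(x_1-o_1x_n,\ \ldots,\ x_{n-1}-o_{n-1}x_n,\ x_n)}{1-o_0x_n},
\]
whose inverse is $S_{-o}$, and let $F_o=S_{-o}\circ\Theta\circ S_o$. The components of $F_o$ are quadratic polynomials over a common quadratic denominator $1+O(|x|)$. Near $0\in\C^n$ we have $F_o^{\pm1}(x)=x+O(|x|^2)$, uniformly in $o$. So if $\Phi_j$ is a composition of $j\leq T$ such maps, then $\Phi_j$ and its inverse are holomorphic on the complex ball $|x|\leq d^{-2}$, where
\begin{equation}\label{eq:near}
|\Phi_j^{\pm1}(x)-x|\leq d|x|^2.
\end{equation}
The components of $\Phi_j$ have numerators and a common denominator $\Delta_j$ of degree at most $2^j$. Since $\Delta_{j+1}=\Delta_j^2(1+O(|x|))$ and $2^T\leq d$, we have $1/2\leq|\Delta_j|\leq2$ on the same ball.

Start from $\Phi_0=\mathrm{id}$. Given $\Phi_j$, linear algebra provides a real polynomial $P\neq0$ of degree at most $r$ that vanishes on $\Phi_j(\eta X)$. Let $\hat P(x_0,\ldots,x_n)$ be its homogenization of degree $r$. Choose $o$ where $|\hat P(\cdot,1)|$ is maximal on $[-1,1]^n$, and normalize $P$ so that $\hat P(o,1)=1$. Define $\tilde P$ by $\tilde P(S_o(x))=(1-o_0x_n)^{-r}P(x)$. Taylor's formula gives
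\[
\tilde P(x)=\sum_{\alpha=(\alpha_0,\ldots,\alpha_{n-1})}\frac{\partial^\alpha\hat P(o,1)}{\alpha!}\,x_1^{\alpha_1}\cdots x_{n-1}^{\alpha_{n-1}}x_n^{r-|\alpha|},
\]
and $|\partial^\alpha\hat P(o,1)|\leq r^{2|\alpha|}$ by Markov's inequality. So $\tilde P$ is monic in $x_n$, and its coefficient of $x_n^{r-i}$ has norm at most $(nr^2)^i/i!$. It follows that $\Pi=\tilde P^{2K}$ satisfies the hypotheses of Proposition \ref{prop:halve} with $\Gamma=2nKr^2\leq d^C$, and that $\|P\|_c$ and $\|\tilde P\|_c$ are at most $d^{Cr}$. We set
\[
\Phi_{j+1}=F_o\circ\Phi_j,\qquad\phi_j(\xi)=S_o(\Phi_j(\eta\xi)),\qquad P_j=\tilde P\circ\phi_j.
\]
We have $|P_j|_1\leq d^{Cr}$ on $\Omega$. We claim that, for every level $\tau$,
\begin{equation}\label{eq:small}
|P_j|\leq e^{-\gamma\tau/4}\qquad\text{on }D_\tau.
\end{equation}

Indeed, $g=\Delta_j^r\cdot(P\circ\Phi_j)$ is a polynomial of degree at most $r2^j$. It vanishes on $\eta X$, and it is bounded by $d^{Cr}$ on the complex ball $|x|\leq d^{-2}$. By Cauchy's estimate, its homogeneous parts satisfy $|g_i(\eta\xi)|\leq d^{Cr}(\eta d^2|\xi|)^i$. Let
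\[
I=\min\Big\{r2^j,\Big\lfloor\frac{\gamma\tau}{10\log d}\Big\rfloor\Big\},\qquad\bar g=\ang\xi^{-2I}\sum_{i\leq I}g_i(\eta\xi).
\]
By \eqref{eq:par} we have $\bar g\in\cR_{\gamma k_\tau}$, and $\|\bar g\|\leq d^{Cr}$. On $\Omega$ the omitted terms $\sum_{i>I}g_i(\eta\xi)$ are bounded by $d^{Cr}e^{-\gamma\tau}$. So this bound holds for $|\bar g|$ on $X_\tau$, and by \eqref{eq:norming} on $D_\tau$, with a larger $C$. Since $\ang\xi^{2I}\leq e^{\gamma\tau/2}$ on $\Omega$, we obtain $|P_j|\leq d^{Cr}e^{-\gamma\tau/2}$ on $D_\tau$. This proves \eqref{eq:small}, because $r\log d\leq\tau/\log d$.

\emph{Step 2: the patches.} Fix a level $\tau$. We say that polynomials $U,W$ \emph{represent} a pair of functions $(U^*,W^*)$ in a chart $\phi:\Omega\to\R^n$, with factor $\omega>0$, if
\begin{equation}\label{eq:rep}
\begin{gathered}
U^*=\omega\cdot(U\circ\phi),\quad W^*=\omega\cdot(W\circ\phi)\qquad\text{on }\Omega,\\
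|U|\leq e^{-14\tau}W\qquad\text{on }\R^n\setminus\phi(\Omega).
\end{gathered}
\end{equation}
We keep track of an even bound $M$ for the degrees of $U,W$ and of a bound $e^\Lambda$ for their norms.

Let $M_0=2\lceil360k_\tau\rceil$. The pair $(U_\tau,W_\tau)$ is represented in the chart $\eta\xi$, with factor $\ang\xi^{-M_0}$, by polynomials of degree at most $M_0$. The second line of \eqref{eq:rep} follows from \eqref{eq:cap}. By Markov's inequality we can take $\Lambda_0\leq C(\tau+k_\tau\log d)$.

We pass from the chart $\Phi_j(\eta\xi)$ to the chart $\Phi_{j+1}(\eta\xi)$ by composing in turn with $S_o$, $\Theta$ and $S_{-o}$. For $S_{\pm o}$ we make a linear substitution in the homogenizations of degree $M$. This preserves $M$ and the pair $(U^*,W^*)$. It multiplies the norms by at most $2^M$, and the factor by $(1\mp o_0x_n)^M$. The second line of \eqref{eq:rep} is preserved because $M$ is even; on the exceptional hyperplane it holds by continuity. For $\Theta$ we keep the factor and apply Proposition \ref{prop:halve} with $\Pi=\tilde P^{2K}$ and $\theta=e^{-30\tau}$. The second line of \eqref{eq:rep} is preserved by (iii). Altogether,
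\[
M_{j+1}\leq M_j/2+C\rho,\qquad\Lambda_{j+1}\leq\Lambda_j+30\tau+C(M_j+\rho)\log d.
\]
Summing these inequalities and using \eqref{eq:par}, we see that
\begin{equation}\label{eq:MT}
M_T\leq\frac{C\delta L}{\log d},
\end{equation}
and that at each step the number $Y$ of Proposition \ref{prop:halve} satisfies $\log Y\leq C\delta K\tau$. We fix $\delta$ so small that $\log Y\leq\gamma K\tau/8$, and that the sum of the bounds \eqref{eq:MT} over all levels is at most $L/2$.

Let us check that the final pair defines a $\tau$-patch. All the charts take values of size $O(\eta d^2)$, and all the degrees are at most $Cd$. Hence $\omega\leq2$, $|\nabla\omega|\leq d^C\omega$ and $1\leq\ang{\Theta\circ\phi_j}^m\leq2$ at every step. The $j$-th step adds to $W^*$ the function
\[
v_j=\omega\,YP_j^{2K}\ang{\Theta\circ\phi_j}^m\geq0.
\]
It also adds to each of $U^*$ and $W^*$ an error term. By (ii), this error is $v_j$ times a function whose $1$-jet has norm at most $d^C\theta$.

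Where $|P_j|\leq e^{-\gamma\tau/4}$, and in particular on $D_\tau$, we have
\[
|v_j|_1\leq d^{Cr}Y|P_j|^{2K-1}\leq e^{-\tau}.
\]
At the other points of $\Omega$ we have $|\nabla v_j|\leq d^{Cr}e^{\gamma\tau/4}v_j\leq e^{\tau/2}v_j$. So the $1$-jets of the errors have norm at most $e^{-28\tau}(1+v_j)$. Summing over the $T\leq C\log d$ steps gives \eqref{eq:patch} with $V=\sum_jv_j$.

Put $\psi(\xi)=\eta^{-1}\Phi_T(\eta\xi)$. After rescaling the variables we have found, for every level, polynomials $N_\tau,Q_\tau$ of degree at most \eqref{eq:MT} such that
\begin{equation}\label{eq:out}
\begin{gathered}
(N_\tau/Q_\tau)\circ\psi\ \text{ is a $\tau$-patch on }\Omega,\qquad Q_\tau>0\ \text{ on }\psi(\Omega),\\
|N_\tau|\leq e^{-14\tau}Q_\tau\quad\text{on }\R^n\setminus\psi(\Omega).
\end{gathered}
\end{equation}
The map $\psi$ does not depend on $\tau$. By \eqref{eq:near} and Cauchy's estimate, $\psi^{\pm1}$ differs from the identity by $O(d^{-a-15})$ in the euclidean $C^1$ norm on $\Omega$.

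\emph{Step 3: the base.} Let $k=\lfloor0.12L\rfloor$ and $N=\ang\xi^{2k}U_{\tau_0}$, a polynomial of degree at most $2k$. For $y\in\R^n$ we have $|N|\leq C\ang y^{2k}$ on the cube of half-side $1/d$ centered at $y$. By Markov's inequality and Taylor's formula, such a bound also holds on the complex ball of radius $d^{-3}$ centered at $y$. Expand
\[
N\big(\zeta^{-1}\Phi_T^{-1}(\zeta y)\big)=\sum_{i\geq0}\zeta^iN^{(i)}(y).
\]
Each $N^{(i)}$ is a real polynomial of degree at most $2k+i$. By \eqref{eq:near}, the left side is bounded by $C\ang y^{2k}$ for $|\zeta|\leq d^{-5}\ang y^{-2}$, also after a complex shift of $y$ of size $d^{-4}$. Cauchy's estimates give
\begin{equation}\label{eq:Ni}
|N^{(i)}(y)|+d^{-4}|\partial_yN^{(i)}(y)|\leq C\ang y^{2k}\big(d^5\ang y^2\big)^i.
\end{equation}
Let $s=\lceil50\tau_0\rceil$ and
\[
R_*(y)=\ang y^{-2k}\sum_{i\leq s}\eta^iN^{(i)}(y),\qquad G(y)=\Big(\frac{|y|}{8d}\Big)^{2s}.
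\]
Put $u_*=(\ang\xi/\ang{\psi(\xi)})^{2k}$, so that $|u_*-1|_1\leq1/2$ on $\Omega$. By \eqref{eq:Ni} we have $|R_*\circ\psi-u_*U_{\tau_0}|_1\leq d^{C-s}$ there. On $\Omega'=\{|\xi|<6d\}$ we also have $|G\circ\psi|_1\leq d^C(7/8)^{2s}\leq e^{-12\tau_0}$. Hence $R_*\circ\psi$ is a base on $\Omega$, and $(R_*+G)\circ\psi$ is a base on $\Omega'$. Outside $\psi(\Omega)$ we have $|y|\geq d^2/2$, and \eqref{eq:Ni} gives
\begin{equation}\label{eq:dom}
|R_*(y)|+1\leq Cs\max\{1,\eta d^5\ang y^2\}^s\leq G(y).
\end{equation}

\emph{Step 4: conclusion.} Consider the rational function
\[
R=R_*+G+\sum_\tau e^{11\tau}N_\tau/Q_\tau.
\]
By Proposition \ref{prop:glue} on $\Omega$ and \eqref{eq:cap}, the function $(R-G)\circ\psi$ is positive for $4d\leq|\xi|<d^2$, and hence so is $R\circ\psi$. By \eqref{eq:out} and \eqref{eq:dom}, $R$ is also positive outside $\psi(\Omega)$, wherever it is defined. Therefore the polynomial
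\[
q_0=R\,\ang y^{2k}\prod_\tau Q_\tau
\]
is nonnegative outside $\psi(\{|\xi|<4d\})$. Its degree is at most $2k+2s+L/2\leq L$.

For small $t>0$, let $q=\ang\xi^{-2L}q_0(\xi)+t\in\cR_L$. All the zeros of $q$ on $S^n$ lie in $\psi(\{|\xi|<4d\})$. By Proposition \ref{prop:glue} on $\Omega'$, if $t$ is small enough, then on $\{|\xi|\leq5d\}$ the function $q\circ\psi$ is a positive multiple of some $f+h$ with $|h|_1\leq2e^{-5\tau_0}J$.

Let $\chi$ be a smooth cutoff which equals $1$ for $|\xi|\leq4d$, is supported in $|\xi|<5d$, and has euclidean gradient at most $1$. Then $|\chi h|_1\leq e^{-4\tau_0}J$ on $S^n$, and $f+\chi h$ has no zeros with $|\xi|\geq4d$. So $q$ is regular and $Z(q)=\psi(Z(f+\chi h))$. Proposition \ref{prop:stab} moves $Z(f)$ onto $Z(f+\chi h)$. The map $\xi\mapsto\xi+\chi(\xi)(\psi(\xi)-\xi)$ is a diffeomorphism of $S^n$, isotopic to the identity, and it moves $Z(f+\chi h)$ onto $Z(q)$. The total displacement is less than $d^{-a}$.
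\end{proof}

\section{Applications to random topology}

\subsection{Zero sets that need a high degree}
The following proposition contains the lower bound of Theorem A, which is the case $\lambda=\tau_0$ of (ii).

\begin{prop}\label{prop:lower}
In the range \eqref{eq:range} we have:
\begin{enumerate}
\item[(i)] $\PP\{\deg_\infty(p)>L\}\geq\exp(-CL^n\ell)$;
\item[(ii)] $\PP\{\deg_{e^{-\lambda}}(p)>L\}\geq\exp\big(-CL\ell\,(\ell/\lambda)^{n-1}\big)$ for $2\log d\leq\lambda\leq\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\in\{L+1,L+2\}$ have the parity of $d$, so that $k\leq d$. In case (i) put $g=\mathsf T_k(x_0)$ and $A=S^n$. In case (ii) put $g=\operatorname{Re}(x_0+\mathrm ix_1)^k$, and let $A$ be the closed $e^{-\lambda}$-neighborhood of the great circle $\Sigma=\{x_2=\cdots=x_n=0\}$. Suppose that
\begin{equation}\label{eq:barrier}
|e^\ell p-g|\leq1/4\qquad\text{on }A,
\end{equation}
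and let $\varphi$ and $q$ be as in the definition of the relevant degree.

In case (i), $p$ has alternating signs on the $k+1$ sets $\{x_0=\cos(\pi j/k)\}$, $0\leq j\leq k$, of which the first and the last are the poles. So every arc joining the poles meets $Z(p)$ at least $k$ times. Take a great circle through the images of the poles under $\varphi$. On it $q$ has at least $2k$ zeros and does not vanish identically.

In case (ii), $p$ has alternating signs on the balls of radius $e^{-\lambda}$ around the $2k$ extremal points of $g|_\Sigma$. So $p\circ\varphi^{-1}$ has alternating signs at these points. Again $q$ has at least $2k$ zeros on a great circle, namely $\Sigma$, without vanishing identically there. In both cases $\deg q\geq k>L$.

It remains to estimate the probability of \eqref{eq:barrier}. By Proposition \ref{prop:norms}, $\|e^{-\ell}g\|_\BW\leq1$. Translating a symmetric set by a vector of norm at most one multiplies its standard gaussian measure by at least $e^{-1/2}$. So it is enough to bound from below the probability that $|p|\leq e^{-\ell}/4$ on $A$.

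We define a subspace $E\subset\Snd$. In case (i) it is the kernel of $\pi_{3L}$, of codimension at most $m=CL^n$. In case (ii) let $j=\lceil4\ell/\lambda\rceil$, and write the elements of $\pi_{3L}\Snd$ as forms of a common degree at most $3L$. Let $E$ consist of those $h$ for which $\pi_{3L}h$ lies in the ideal $(x_2,\ldots,x_n)^j$. Its codimension is at most $m=CLj^{n-1}$. For such $h$, the inequality of Bernstein and Taylor's formula along geodesics normal to $\Sigma$ give $|\pi_{3L}h|\leq(de^{-\lambda})^j\|h\|_\BW$ on $A$. In both cases Proposition \ref{prop:norms} now yields
\[
\max_A|h|\leq2e^{-2\ell}\|h\|_\BW\qquad\text{for }h\in E.
\]

With probability at least $1/2$, the component of $p$ in $E$ has norm at most $d^{n+2}$, and is then bounded by $e^{-\ell}/8$ on $A$. Independently, the orthogonal component has norm at most $e^{-\ell}/8$ with probability at least $(ce^{-\ell}/\sqrt m)^m\geq e^{-C\ell m}$. This proves both bounds.
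\end{proof}

\subsection{The two extreme regimes}
We first consider the degree that appears in the main theorem of \cite{DL}.

\begin{thm}\label{thm:low}
Fix $a\geq2$, and fix $b$ large enough in terms of $n$ and $a$. For $L=\lceil b\sqrt{d\log d}\rceil$ and $d\to\infty$,
\[
\PP\{\deg_{d^{-a}}(p)>L\}=\exp\big(-\Theta(\sqrt d\,\log^{3/2}d)\big).
\]
\end{thm}

\begin{proof}
For large $b$ we have $e^{-c_1\ell}\leq d^{-a}$, so Theorem A gives the upper bound. The lower bound is Proposition \ref{prop:lower}(ii) with $\lambda=a\log d$.
\end{proof}

For degrees proportional to $d$, the exponent $n+1$ is optimal even among all diffeomorphisms.

\begin{thm}\label{thm:high}
For every $0<\alpha<1$ there are $c,C>0$, depending on $n$ and $\alpha$, such that for large $d$
\[
\exp(-Cd^{n+1})\leq\PP\{\deg_\infty(p)>\alpha d\}\leq\exp\Big(-\frac{c\,d^{n+1}}{(\log d)^{2n}}\Big).
\]
\end{thm}

\begin{proof}
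Apply Proposition \ref{prop:lower}(i) and Theorem B with $L=\lfloor\alpha d\rfloor$.
\end{proof}

\begin{remark}
The upper bound covers at once every topological property that forces the degree to be proportional to $d$. The two examples treated in \cite{DL} are of this kind: a total Betti number of at least $\alpha d^n$, by Milnor's bound \cite{Mi}, and a nest of depth at least $\alpha d$, by B\'ezout's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} M. Ancona, \emph{Exponential rarefaction of maximal real algebraic hypersurfaces}, arXiv:2009.11951.

\bibitem{An2} M. Ancona, \emph{On the topology of random real complete intersections}, arXiv:2109.13538.

\bibitem{BKL} P. Breiding, H. Keneshlou and A. Lerario, \emph{Quantitative singularity theory for random polynomials}, arXiv:1909.11052.

\bibitem{DL} D. N. Diatta and A. Lerario, \emph{Low-degree approximation of random polynomials}, Found. Comput. Math. \textbf{22} (2022), 77--97; arXiv:1812.10137.

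\bibitem{EK} A. Edelman and E. Kostlan, \emph{How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc. \textbf{32} (1995), 1--37.

\bibitem{FLL} Y. V. Fyodorov, A. Lerario and E. Lundberg, \emph{On the number of connected components of random algebraic hypersurfaces}, J. Geom. Phys. \textbf{95} (2015), 1--20.

\bibitem{GW1} D. Gayet and J.-Y. Welschinger, \emph{Exponential rarefaction of real curves with many components}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 69--96.

\bibitem{GW2} D. Gayet and J.-Y. Welschinger, \emph{Lower estimates for the expected Betti numbers of random real hypersurfaces}, arXiv:1303.3035.

\bibitem{GW3} D. Gayet and J.-Y. Welschinger, \emph{Betti numbers of random real hypersurfaces and determinants of random symmetric matrices}, arXiv:1207.1579.

\bibitem{LS} A. Lerario and M. Stecconi, \emph{What is the degree of a smooth hypersurface?}, arXiv:2010.14553.

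\bibitem{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. \textbf{131} (2009), 1337--1357.

\bibitem{NZ} H. H. Nguyen and O. Zeitouni, \emph{Exponential concentration for the number of roots of random trigonometric polynomials}, arXiv:1912.12051.

\bibitem{She} D. Shepard, \emph{A two-dimensional interpolation function for irregularly-spaced data}, Proc. 23rd ACM National Conference (1968), 517--524.

\bibitem{Shu} E. Shustin, \emph{Analytic order of singular and critical points}, Trans. Amer. Math. Soc. \textbf{356} (2004), 953--985.

\bibitem{Tr} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM, 2013.

\bibitem{Wa} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20}, 1935.

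\end{thebibliography}

\end{document}
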